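\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb F}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathrm N}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title[Exotic Kloosterman sums over a fixed field]{Frobenius eigenvalues of exotic Kloosterman sums over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n$ prime to $q$, the exotic inverted Kloosterman sum attached to a character $\chi$ of $\F_{q^n}^*$ has $2n$ Frobenius eigenvalues. We study their distribution when $q$ is fixed, $\chi$ varies and $n\to\infty$. Our main result determines the cohomology governing the averages over $\chi$, as a representation of a product of two symmetric groups. It gives square root cancellation in the Weyl sum of every polynomial representation of positive degree. For large fixed $q$ we deduce the Katz--Sarnak one-level density with Fourier support up to $q^{1/6}/12$, and the Keating--Snaith central limit theorem up to an error $30q^{-1/6}$. A similar density theorem holds for Deligne's exotic Kloosterman sums of prime degree.
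\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Frobenius eigenvalues of exotic Kloosterman sums}
Throughout, $\F_q$ has characteristic $p$, $\ell\neq p$ is a prime, and $\Ql$ is identified with $\mathbb C$. Fix a nontrivial additive character $\psi$ of $\F_q$. Consider a finite \'etale $\F_q$-algebra $B$ of degree $n\geq2$, a character $\chi$ of $B^*$, and $a\in\F_q^*$. Put $B_r=B\otimes\F_{q^r}$, $\chi_r=\chi\circ\N_{B_r/B}$ and $\psi_r=\psi\circ\Tr_{\F_{q^r}/\F_q}$, and write $\N$ and $\Tr$ for the norm and the trace from $B_r$ to $\F_{q^r}$. The exotic Kloosterman sum of Deligne \cite{SGA} and the exotic inverted Kloosterman sum of Katz \cite{K3} are
$$\mathrm{EK}_r(\chi)=\sum_{\N(x)=a}\chi_r(x)\psi_r(\Tr(x)),\qquad
\mathrm{EIK}_r(\chi)=\sum_{\substack{\N(x)=a\\ \Tr(x)\neq0}}\chi_r(x)\psi_r\Big(\frac1{\Tr(x)}\Big),$$
where $x\in B_r^*$. The first is governed by $n$ Frobenius eigenvalues of weight $n-1$ \cite[8.8.5]{K1}. For $p\nmid n$, Fu--Wan \cite{FW} show that the second is governed, apart from a trivial term, by $2n$ eigenvalues of weight $\leq n-1$. (Their $n+1$ is our $n$.) This extends Katz \cite{K3} and Lin--Wan \cite{LW}, and Wan--Zhang \cite{WZ} carry it over to semisimple algebras.

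Once the size of the eigenvalues is known, the next problem is their distribution. For Kloosterman sums it is studied by Katz \cite{K1} and Katz--Sarnak \cite{KS}. Families parametrized by characters are studied in \cite{K4, FFK, RL}. These works let the field grow first. The analogue of the situation over number fields is the opposite one, where $q$ is fixed and the degree of the $L$-function grows. We consider this limit here.

Take $B=\F_{q^n}$ with $p\nmid n$. For a character $\omega$ of $\F_q^*$, let
$$\mathcal X_n=\{\chi:\ \chi|_{\F_q^*}=\omega,\ \chi^n\neq\omega\circ\N\}.$$
The second condition removes at most $n$ of the $(q^n-1)/(q-1)$ extensions of $\omega$. Denote by $\mathbb E$ the average over $\mathcal X_n$, and let $\ee(\theta)=e^{2\pi i\theta}$. We will see in \ref{inv} that for $\chi\in\mathcal X_n$,
$$L(\chi,T):=\exp\Big((-1)^n\sum_{r\geq1}\frac{\mathrm{EIK}_r(\chi)}{q^{r(n-1)/2}}\frac{T^r}r\Big)=\prod_{j=1}^{2n}\big(1-\ee(\theta_j)T\big)$$
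with real $\theta_j=\theta_j(\chi)$. The central point is $T=1$. Our first two theorems concern this family.

\begin{theorem}\label{thmA}
Fix $q>12^6$, $a$ and $\omega$, and let $n$ be prime to $p$.
\begin{enumerate}[(i)]
\item Let $1\leq\sigma<q^{1/6}/12$, and let $\phi$ be a Schwartz function whose Fourier transform is supported in $[-\sigma,\sigma]$. Uniformly in $\theta\in\mathbb R$, we have
$$\mathbb E\sum_{j=1}^{2n}\sum_{k\in\mathbb Z}\phi\big(2n(\theta_j-\theta+k)\big)=\int_{\mathbb R}\phi(x)\,dx+O_{q,\phi}\Big(\Big(\frac{(12\sigma)^3}{\sqrt q}\Big)^n\Big).$$
\item Let $u_i,v_j$ be finitely many complex numbers with $|v_j|<1$. There is a constant $C$, depending only on these numbers, such that
$$\Big|\mathbb E\,\frac{\prod_iL(\chi,u_i)}{\prod_jL(\chi,v_j)}-1\Big|\leq C^nq^{1-n/2}.$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmB}
Fix $q>12^6$, $a$ and $\omega$. As $n\to\infty$ through integers prime to $p$,
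$$\limsup_{n}\ \sup_{x\in\mathbb R}\bigg|\frac{\#\big\{\chi\in\mathcal X_n:\log|L(\chi,1)|\leq x\sqrt{\frac12\log n}\big\}}{\#\mathcal X_n}-\int_{-\infty}^x\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,dy\bigg|\leq\frac{30}{q^{1/6}}.$$
\end{theorem}

For Deligne's sums the range is longer, but we need conditions on $n$ and $a$.

\begin{theorem}\label{thmC}
Fix $q$ and $\sigma$ with $1\leq\sigma<q^{1/4}/14$, and fix $a\in\F_q^*$ of order $>\sigma$. Let $n>q$ be a prime number and $B=\F_{q^n}$. Write
$\mathrm{EK}_r(\chi)=(-1)^{n-1}q^{r(n-1)/2}\sum_{j=1}^n\ee(r\vartheta_j(\chi))$.
For every Schwartz function $\phi$ with Fourier transform supported in $[-\sigma,\sigma]$, and uniformly in $\theta\in\mathbb R$, we have
$$\frac1{q^n-1}\sum_\chi\sum_{j=1}^n\sum_{k\in\mathbb Z}\phi\big(n(\vartheta_j(\chi)-\theta+k)\big)=\int_{\mathbb R}\phi(x)\,dx+O_{q,\phi}\Big(\Big(\frac{(14\sigma)^2}{\sqrt q}\Big)^n\Big).$$
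\end{theorem}

\begin{remark}
(i) Theorems \ref{thmA} (i) and \ref{thmC} give the one-level density predicted by Katz--Sarnak for a unitary family. Theorem \ref{thmB} approximates the Gaussian law predicted by the model of Keating--Snaith \cite{KeS}. Estimating Gauss sums term by term, as in Lemma \ref{indep}, gives Theorem \ref{thmA} (i) only for $\sigma<1/2$.

(ii) Over a fixed field, densities with bounded support are known for several families, for instance by Rudnick \cite{Ru} and Entin \cite{En}. The closest earlier results with support growing with $q$ concern Dirichlet $L$-functions. Sawin \cite{S} proves square root cancellation for factorization functions in progressions to squarefree moduli. This is the analogue of Theorem \ref{thmW} below, and we follow him in decomposing cohomology under a symmetric group. Wang \cite{W} obtains large support for quadratic characters from the homological stability of \cite{BDPW, MPPR}. We know of no earlier result of this kind for Kloosterman sums in a growing number of variables.

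(iii) For a given $q$ we do not prove the full conjectures. The support is finite, and the error in Theorem \ref{thmB} is not zero. Pair correlation and absolute moments are not treated. See Question \ref{qu}.
\end{remark}

These theorems come from one estimate, which holds for a wider class of sums and for every \'etale algebra.

\subsection{The exotic hypergeometric sum}\label{hyp}
Let $B$ be any finite \'etale algebra of degree $n$. Fix characters $\rho_1,\ldots,\rho_s$ of $\F_q^*$ and positive integers $m_1,\ldots,m_s$ such that
$$p\nmid m_1\cdots m_s,\qquad m:=m_1+\cdots+m_s>n.$$
Define
$$\mathrm{EH}_r(\chi)=\sum_{\substack{x\in B_r^*,\ y_l\in\F_{q^r}^*\\ \N(x)=ay_1^{m_1}\cdots y_s^{m_s}}}\chi_r(x)\prod_{l=1}^s\rho_l(\N_{\F_{q^r}/\F_q}(y_l))\;\psi_r\big(\Tr(x)+y_1+\cdots+y_s\big).$$
If $B$ is split and all $m_l=1$, these are, up to normalization, Katz's hypergeometric sums of type $(n,m)$ \cite{K2}. The standard theory of toric sums gives the following.

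\begin{proposition}\label{prop}
There is a matrix $\Theta_\chi\in\mathrm{GL}_m(\mathbb C)$, with eigenvalues of absolute value $\leq1$, such that
$$\Tr(\Theta_\chi^r)=(-1)^{n+s-1}q^{-r(n+s-1)/2}\,\mathrm{EH}_r(\chi)\qquad(r\geq1).$$
If $B$ is a field and $\chi^{m_l}\cdot(\rho_l\circ\N)\neq1$ for all $l$, then all its eigenvalues have absolute value $1$.
\end{proposition}

\begin{theorem}\label{thmW}
Suppose $B$ is a product of $k$ fields. Let $V$ be a polynomial representation of $\mathrm{GL}_m$, homogeneous of degree $r\geq1$. For every $t\in\F_q^*$, we have
$$\Big|\frac1{|B^*|}\sum_\chi\overline{\chi(t)}\,\Tr(\Theta_\chi,V)\Big|\leq\binom{n+2kr-1}{n}\,\dim V\cdot q^{-n/2},$$
where $\chi$ runs over all characters of $B^*$.
\end{theorem}

If $k$ is bounded and $m$ and $r$ are $O(n)$, the constant is only exponential in $n$ for irreducible $V$. This is what makes the estimate useful for fixed $q$.

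\subsection{The inverted sum as a special case}\label{inv}
For $c\in\F_{q^r}$, the sum of $\psi_r(y+z-yzc)$ over $y,z\in\F_{q^r}^*$ equals $q^r\psi_r(1/c)+1$ if $c\neq0$, and $1$ if $c=0$. This gives the toric reduction of \cite{LW, FW}:
$$q^r\,\mathrm{EIK}_r(\chi)+\sum_{\N(x)=a}\chi_r(x)=\sum_{\N(x)=a}\ \sum_{y,z\in\F_{q^r}^*}\chi_r(x)\psi_r(y+z-yz\Tr(x)).$$
Let $\chi\in\mathcal X_n$. Then $\chi$ does not factor through the norm. By Lang's theorem $\chi_r$ is nontrivial on the elements of norm one, so the second term on the left vanishes. On the right, take $-yzx$ as a new variable. We get $q^r\,\mathrm{EIK}_r(\chi)=\omega(-1)^r\,\mathrm{EH}_r(\chi)$ for the data
\begin{equation}\label{data}
s=2,\quad m_1=m_2=n,\quad\rho_1=\rho_2=\omega^{-1},\quad(-1)^na\ \text{in place of}\ a.
\end{equation}
Hence $L(\chi,T)=\det(1-\omega(-1)T\Theta_\chi)$, and the $\theta_j$ are real by Proposition \ref{prop}.

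\subsection{The cohomology of the average}
Keep the data of \ref{hyp}. For $r\geq1$ and $t\in\F_q^*$, let $X$ be the subscheme of $\mathbb G_m^{nr}\times\mathbb G_m^{sr}$, with coordinates $x_{ij}$ and $y_{lj}$, defined by
\begin{equation}\label{X}
\prod_{j=1}^rx_{ij}=t\quad(1\leq i\leq n),\qquad\prod_{i=1}^nx_{ij}=a\prod_{l=1}^sy_{lj}^{m_l}\quad(1\leq j\leq r).
\end{equation}
Let $\mathcal L_\psi$ and $\mathcal K_{\rho_l}$ be the Artin--Schreier and the Kummer sheaves, and put
$$f=\sum_{i,j}x_{ij}+\sum_{l,j}y_{lj},\qquad\mathcal K=\bigotimes_{l=1}^s(y_{l1}\cdots y_{lr})^*\mathcal K_{\rho_l}.$$
The group $\Sy_n\times\Sy_r$ acts on $(X,f,\mathcal K)$ by permuting the indices $i$ and $j$. We can now state our main theorem.

\begin{theorem}\label{thm}
Let $d=r(n+s-1)-n$. The groups $H^i_c(X_{\overline\F_q},\mathcal K\otimes f^*\mathcal L_\psi)$ vanish for $i\neq d$. The group $H$ in degree $d$ is pure of weight $d$, and as a representation of $\Sy_n\times\Sy_r$,
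$$H\cong\Big(\sgn^{r-1}\otimes(\Ql^{\,r})^{\otimes n}\Big)\boxtimes\Big(\sgn^{n+s-1}\otimes(\Ql^{\,m})^{\otimes r}\Big),$$
where the symmetric groups permute the tensor factors.
\end{theorem}

There is no genericity condition on $a$, $t$ or the $\rho_l$. The dimension $r^nm^r$ of $H$ is far too large to be used directly when $q$ is fixed, so the group action is essential. Since $p$ is much smaller than $n$ and $r$ in the applications, this action is wild.

In section 2 we compute the character of a finite group on the cohomology of a toric sum, by lifting to characteristic $0$ and counting critical points. Section 3 contains the proofs of Theorem \ref{thm}, Proposition \ref{prop} and Theorem \ref{thmW}. In section 4 we deduce Theorems \ref{thmA}--\ref{thmC}.

\section{Toric sums with symmetry}

\subsection{}\label{toric}
Let $f$ be a Laurent polynomial on a $d$-dimensional split torus $T$. Its Newton polytope at $\infty$ is the convex hull $\Delta$ of $0$ and the exponents of $f$. Suppose that $\dim\Delta=d$ and that $f$ is non-degenerate. The latter means that for each face $\delta$ not containing $0$, the sum $f_\delta$ of the terms with exponent in $\delta$ has no critical point on $T$. We use the following facts.
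\begin{enumerate}[(a)]
\item (\cite[Theorem 0.1, Corollary 0.5]{F}, following \cite{AS, DL}.) Over a finite field, let $\mathcal K$ be a Kummer sheaf on $T$. Then $H^i_c(T_{\overline\F_q},\mathcal K\otimes f^*\mathcal L_\psi)=0$ for $i\neq d$. The group $H^d_c$ has dimension $d!\,\mathrm{vol}(\Delta)$ and weights $\leq d$. It is pure of weight $d$ if, for each codimension $1$ face containing $0$, the sheaf $\mathcal K$ is geometrically nontrivial on the one-parameter subgroup normal to that face. In particular it is pure if $0$ is an interior point of $\Delta$.
\item (Kouchnirenko \cite{Ko}.) Over $\mathbb C$, suppose $0$ is an interior point of $\Delta$, and let $\mathrm{eu}$ denote the Euler characteristic. For general $c$, the number $(-1)^d(\mathrm{eu}(T)-\mathrm{eu}(f^{-1}(c)))$ and the length of the critical scheme of $f$ are both equal to $d!\,\mathrm{vol}(\Delta)$. For $d=0$ both are $1$.
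\end{enumerate}

\subsection{}\label{setup}
Let a finite group $G$ act on a finite set $E$. Let $\Lambda\subset\mathbb Z^E$ be a $G$-stable subgroup such that $\mathbb Z^E/\Lambda$ has no $p$-torsion, and let $b:\Lambda\to\F_q^*$ be a $G$-invariant homomorphism. Put
$$X=\{x\in\mathbb G_m^E:\ x^\lambda=b(\lambda)\text{ for all }\lambda\in\Lambda\},\qquad f=\sum_{\alpha\in E}x_\alpha,\qquad U=\Lambda^\perp\subset\mathbb R^E.$$
Then $X$ is smooth of dimension $d=\dim U$. Geometrically it is a disjoint union of translates of a torus whose real cocharacter space is $U$. Let $\mathcal K$ be a tensor product of inverse images of Kummer sheaves under $G$-invariant monomials. Consider the condition
\begin{quote}
$(*)$ For every nonzero $u\in U$ we have $\max_\alpha u_\alpha>0$, and the elements $\alpha\in E$ at which the maximum is attained are linearly independent in $\F_p\otimes(\mathbb Z^E/\Lambda)$.
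\end{quote}

Let $O$ be the ring of Witt vectors of $\overline\F_q$, and choose an embedding $O\subset\mathbb C$. The Teichm\"uller lift of $b$ defines a lift $X_O$ of $X$, which is a disjoint union of split tori over $O$. The function $f$, the sheaf $\mathcal K$ and the action of $G$ lift as well. Let $C$ be the critical scheme of $f$ on $X_{\mathbb C}$, and let $C^g$ be its fixed subscheme under $g\in G$.

The next result is an analogue for exponential sums of Wall's description \cite{Wa} of the equivariant Milnor number. The order of $G$ may be divisible by $p$.

\begin{proposition}\label{equiv}
Assume $(*)$. Then $H^i_c(X_{\overline\F_q},\mathcal K\otimes f^*\mathcal L_\psi)$ vanishes for $i\neq d$, and the group $H$ in degree $d$ is pure of weight $d$. The scheme $C$ is finite, and for all $g\in G$ we have
$$\Tr(g,H)=\det(g,U)\cdot\mathrm{length}(C^g).$$
\end{proposition}

\begin{proof}
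On each component of $X_O$, every $x_\alpha$ is a unit times a character. Let $\Delta$ be the convex hull of these characters. By $(*)$, the origin is an interior point of $\Delta$, and for each proper face $\delta$ the exponents of the $x_\alpha$ occurring in $f_\delta$ are linearly independent modulo $p$. So in both characteristics $\Delta$ is the Newton polytope of $f$ and $f$ is non-degenerate. The first assertion follows from \ref{toric} (a), applied to each component after a finite extension of $\F_q$.

\emph{Step 1: compactification over $O$.} Let $\overline X$ be the disjoint union of the smooth proper toric compactifications of the components, for a regular fan refining the normal fan of $\Delta$. The polytope $\Delta$ defines a line bundle on $\overline X$. The functions $f$, $1$, and the derivatives $\partial f$ along invariant vector fields extend to sections of it. Each boundary orbit corresponds to a proper face $\delta$. On that orbit these sections become $f_\delta$, $0$ and $\partial f_\delta$, up to a common monomial factor.

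The $\partial f_\delta$ have no common zero. Hence the critical scheme of $f$ on $X_O$ is closed in $\overline X$. Being affine and proper, it is finite over $O$. In particular $C$ is finite, and the set $Z\subset\mathbb A^1_O$ of critical values is closed in $\mathbb P^1_O$.

Let $\Gamma\subset\overline X\times\mathbb A^1$ be the zero scheme of $f-c\cdot1$, where $c$ is the coordinate on $\mathbb A^1$. Away from the boundary it is the graph of $f$. Its part over a boundary orbit is $\{f_\delta=0\}\times\mathbb A^1$, and $\{f_\delta=0\}$ is either empty or a hypersurface smooth over $O$. So over $\mathbb A^1_O-Z$, the scheme $\Gamma$ is smooth and proper, and its boundary is a relative normal crossing divisor.

The sheaf $\mathcal K$ has order prime to $p$. By the specialization theorem for tame sheaves \cite[4.7.1]{K0}, the sheaves $\mathcal F^i=R^if_!\mathcal K$ are lisse on $\mathbb A^1_O-Z$. For the same reason the compactly supported cohomology of $(X_O,\mathcal K)$ is lisse over $\mathrm{Spec}\,O$. The section $\infty$ does not meet $Z$, and its generic point has characteristic $0$. By Abhyankar's lemma, $\mathcal F^i$ is tame along this section, and therefore its restriction to the special fibre is tame at $\infty$.

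\emph{Step 2: removal of $\mathcal L_\psi$.} The group $G$ acts on the $\mathcal F^i$ by functoriality. (It need not act on $\overline X$.) If a sheaf $\mathcal F$ on $\mathbb A^1_{\overline\F_q}$ is tame at $\infty$, tensoring with $\mathcal L_\psi$ lowers its Euler characteristic by its generic rank, by the Grothendieck--Ogg--Shafarevich formula. Apply this to each isotypic component of each $\mathcal F^i$. For general $c$ we get
\begin{equation}\label{gos}
(-1)^d\,\Tr(g,H)=\Tr\big(g,R\Gamma_c(X_{\overline\F_q},\mathcal K)\big)-\Tr\big(g,R\Gamma_c(f^{-1}(c),\mathcal K)\big).
\end{equation}
The trace of an endomorphism of a lisse sheaf is constant on a connected base. By Step 1, we may therefore compute the right-hand side over $\mathbb C$.

\emph{Step 3: fixed points over $\mathbb C$.} The sheaf $\mathcal K$ has rank one and is an inverse image under a $G$-invariant map. So $g$ acts trivially on its stalks at the fixed points. By the Lefschetz formula for automorphisms of finite order \cite{V}, the right-hand side of (\ref{gos}) equals
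$$\mathrm{eu}(X_{\mathbb C}^g)-\mathrm{eu}(X_{\mathbb C}^g\cap f^{-1}(c)).$$
The components of $X^g_{\mathbb C}$ are translates of a torus with real cocharacter space $U^g$. Its rational character space is the space of $g$-coinvariants of $\mathbb Q\otimes(\mathbb Z^E/\Lambda)$.

Let $u\in U^g$ be nonzero. The set of $\alpha$ maximizing $u_\alpha$ is $g$-stable and linearly independent. Since taking coinvariants is exact, its $g$-orbits give linearly independent characters of this torus. Each orbit contributes to $f|_{X^g_{\mathbb C}}$ a positive integer multiple of one $x_\alpha$. Hence $f$ is non-degenerate on each component of $X^g_{\mathbb C}$, with the origin in the interior of its Newton polytope. By \ref{toric} (b), the displayed difference is $(-1)^{\dim U^g}$ times the length of the critical scheme of $f|_{X^g_{\mathbb C}}$.

The form $df$ is $g$-invariant. So its restriction to $X^g_{\mathbb C}$ lies in the invariant summand of $\Omega^1_{X_{\mathbb C}}|_{X^g_{\mathbb C}}$, which is $\Omega^1_{X^g_{\mathbb C}}$. Thus this critical scheme is $C^g$. Finally, $(-1)^{d-\dim U^g}=\det(g,U)$, as for any real matrix of finite order.
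\end{proof}

\section{Proof of the main theorem}

\begin{lemma}\label{star}
The scheme (\ref{X}) is of the form \ref{setup}, has dimension $d=r(n+s-1)-n$, and satisfies $(*)$.
\end{lemma}

\begin{proof}
Choose an index $j(i)$ for each $i$, and an index $l(j)$ for each $j$. In the exponent matrix of the $n+r$ equations (\ref{X}), consider the square submatrix corresponding to the variables $x_{i,j(i)}$ and $y_{l(j),j}$. It is triangular, with diagonal entries $1$ and $-m_{l(j)}$, so it is invertible modulo $p$. Thus the equations freely generate a group $\Lambda$ such that $\mathbb Z^E/\Lambda$ has rank $d$ and no $p$-torsion. Moreover, for every such choice, the $d$ remaining variables form a basis of $\F_p\otimes(\mathbb Z^E/\Lambda)$.

An element of $U$ is a real vector $(u_{ij},u'_{lj})$ with
$$\sum_ju_{ij}=0\quad\text{for all }i,\qquad\sum_iu_{ij}=\sum_lm_lu'_{lj}\quad\text{for all }j.$$
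If all its entries are $\leq0$, the first equations give $u_{ij}=0$, and then the second give $u'_{lj}=0$. So a nonzero element has a positive maximum, which we may scale to be $1$.

For each $i$, the first equation gives an index $j(i)$ with $u_{i,j(i)}<1$. For each $j$ we have $\sum_lm_lu'_{lj}\leq n<m$, which gives an index $l(j)$ with $u'_{l(j),j}<1$. The variables at which the maximum is attained are therefore contained in one of the bases above.
\end{proof}

For a permutation $w$, let $c(w)$ be its number of cycles.

\begin{lemma}\label{crit}
For the scheme (\ref{X}) and $g=(w,v)\in\Sy_n\times\Sy_r$, we have $\mathrm{length}(C^g)=r^{c(w)}m^{c(v)}$.
\end{lemma}

\begin{proof}
We keep the letters $a,t$ for their lifts to $\mathbb C$. A point of $X_{\mathbb C}$, with values in any $\mathbb C$-algebra, is critical if and only if on the ambient torus we have
$$df=\sum_i\xi_i\sum_j\frac{dx_{ij}}{x_{ij}}+\sum_j\eta_j\Big(\sum_lm_l\frac{dy_{lj}}{y_{lj}}-\sum_i\frac{dx_{ij}}{x_{ij}}\Big)$$
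for some $\xi_i,\eta_j$, which are then unique. This says that $x_{ij}=\xi_i-\eta_j$ and $y_{lj}=m_l\eta_j$. Put $a'=a\prod_lm_l^{m_l}$. Then $C$ is equivariantly isomorphic to the subscheme of $\mathbb A^{n+r}$ defined by
\begin{equation}\label{bat}
\prod_j(\xi_i-\eta_j)=t\quad(1\leq i\leq n),\qquad a'\eta_j^m=\prod_i(\xi_i-\eta_j)\quad(1\leq j\leq r).
\end{equation}
Note that these equations force $\xi_i-\eta_j$ and $\eta_j$ to be invertible.

On $C^g$, the $\xi_i$ are constant on the cycles of $w$, and the $\eta_j$ are constant on the cycles of $v$. There remain $c(w)+c(v)$ variables, $c(w)$ equations of degree $r$, and $c(v)$ equations of degree $m$. Since $m>n$, the leading forms are $\prod_j(\xi_i-\eta_j)$ and $a'\eta_j^m$. Their only common zero is the origin, so there is no solution at infinity. B\'ezout's theorem gives the result.
\end{proof}

Equations of the shape (\ref{bat}) are familiar from Batyrev's presentation \cite{Ba} of the quantum cohomology of a tower of projective bundles.

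\subsection{Proof of Theorem \ref{thm}}
By Lemma \ref{star}, Proposition \ref{equiv} applies. As a virtual representation, $U$ is $\mathbb R^n\otimes\mathbb R^r+s\,\mathbb R^r-\mathbb R^n-\mathbb R^r$. So $\det((w,v),U)=\sgn(w)^{r-1}\sgn(v)^{n+s-1}$. By Lemma \ref{crit},
$$\Tr((w,v),H)=\sgn(w)^{r-1}r^{c(w)}\cdot\sgn(v)^{n+s-1}m^{c(v)}.$$
This is the character of the representation in the theorem. \qed

\subsection{Proof of Proposition \ref{prop}}
By the trace formula, it suffices to study the cohomology of the rank one sheaf defining $\mathrm{EH}_r(\chi)$ on the variety $\N(x)=a\prod y_l^{m_l}$. We then take for $\Theta_\chi$ the Frobenius in degree $n+s-1$, divided by $q^{(n+s-1)/2}$.

Dimensions and weights can be computed over a finite field splitting $B$. There the variety is the torus $x_1\cdots x_n=a\prod y_l^{m_l}$, and the phase is $\sum x_i+\sum y_l$. A face of $\Delta$ not containing $0$ is cut out by a vector $(u_i,u'_l)$ with maximum $1$ and $\sum u_i=\sum m_lu'_l$. As $m>n$, the face omits some $y_l$. The variables other than $y_l$ generate a sublattice of index $m_l$, which is prime to $p$. So the phase is non-degenerate.

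Conversely, for each $l$ these variables do span a face: take $u'_l=1-(m-n)/m_l$ and all other entries equal to $1$. Hence $(n+s-1)!\,\mathrm{vol}(\Delta)=\sum m_l=m$, and the first assertion follows from \ref{toric} (a).

The codimension $1$ faces containing $0$ correspond to the extremal rays of the cone $\{u_i,u'_l\geq0,\ \sum u_i=\sum m_lu'_l\}$. These are the one-parameter subgroups $x_i=z^{m_l}$, $y_l=z$, with all other coordinates equal to $1$. If $B=\F_{q^n}$, then over $\F_{q^n}$ the characters attached to the $x_i$ are the conjugates $\chi^{q^i}$. So the Kummer sheaf restricts on these subgroups to the Frobenius conjugates of $\chi^{m_l}\cdot(\rho_l\circ\N)$. Purity follows from \ref{toric} (a). \qed

\subsection{Proof of Theorem \ref{thmW}}\label{pfW}
Let $w\in\Sy_n$ have as cycle lengths the degrees $n_1,\ldots,n_k$ of the factors of $B$. For $v\in\Sy_r$ with cycle lengths $r_1,r_2,\ldots$, put $R=\prod_\beta\F_{q^{r_\beta}}$ and $p_v(\Theta)=\prod_\beta\Tr(\Theta^{r_\beta})$. By the orthogonality of characters,
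$$\frac1{|B^*|}\sum_\chi\overline{\chi(t)}\prod_\beta\mathrm{EH}_{r_\beta}(\chi)=\sum_{x,y}\prod_l\rho_l(\N_{R/\F_q}(y_l))\,\psi\Big(\Tr_{B\otimes R/\F_q}(x)+\sum_l\Tr_{R/\F_q}(y_l)\Big).$$
Here $x\in(B\otimes R)^*$ and $y_l\in R^*$ are subject to
$$\N_{B\otimes R/B}(x)=t,\qquad\N_{B\otimes R/R}(x)=a\prod_ly_l^{m_l}.$$
These are the rational points of the twist of $X$ by $(w,v)$.

Let $F_0$ be $q^{-d/2}$ times the geometric Frobenius on $H$. It commutes with $\Sy_n\times\Sy_r$, and its eigenvalues have absolute value $1$. By the trace formula, the right-hand side above is $(-1)^dq^{d/2}\,\Tr((w,v)F_0,H)$. Since $d=r(n+s-1)-n$, we obtain
\begin{equation}\label{avg}
\frac1{|B^*|}\sum_\chi\overline{\chi(t)}\,p_v(\Theta_\chi)=(-1)^n\,\sgn(v)^{n+s-1}q^{-n/2}\,\Tr((w,v)F_0,H).
\end{equation}

We may assume that $V=V_\lambda$ is irreducible, where $\lambda$ is a partition of $r$. Let $S^\lambda$ be the corresponding representation of $\Sy_r$, and let $H_\lambda=\mathrm{Hom}_{\Sy_r}(S^\lambda,\sgn^{n+s-1}\otimes H)$. Combining (\ref{avg}) with Frobenius's formula $\Tr(\Theta,V_\lambda)=\frac1{r!}\sum_v\Tr(v,S^\lambda)p_v(\Theta)$, we get
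\begin{equation}\label{avg2}
\frac1{|B^*|}\sum_\chi\overline{\chi(t)}\,\Tr(\Theta_\chi,V_\lambda)=(-1)^nq^{-n/2}\,\Tr(wF_0,H_\lambda).
\end{equation}
By Theorem \ref{thm} and Schur--Weyl duality, the $\Sy_n$-module $H_\lambda$ is a sum of $\dim V_\lambda$ copies of $\sgn^{r-1}\otimes(\Ql^{\,r})^{\otimes n}$.

Decompose $H_\lambda$ under the subgroup $\Sy_{n_1}\times\cdots\times\Sy_{n_k}$ containing $w$. The operator $F_0$ acts on the multiplicity spaces. An irreducible character of a symmetric group takes the value $\pm1$ on a full cycle if its partition is a hook, and the value $0$ otherwise. Twisting by $\sgn$ permutes the hooks. Therefore
$$|\Tr(wF_0,H_\lambda)|\leq\dim V_\lambda\prod_{\alpha=1}^kh(n_\alpha,r),$$
where $h(A,D)$ is the sum of the dimensions of the representations of $\mathrm{GL}_D$ attached to the hooks of size $A$. By Pieri's rule,
$$2h(A,D)=\sum_{j=0}^A\binom Dj\binom{A-j+D-1}{A-j}.$$
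Using $\binom Dj\leq\binom{D+j-1}j$, or $\sum_j\binom Dj\leq 2^D$, we get
\begin{equation}\label{hook}
h(A,D)\leq\binom{A+2D-1}A,\qquad h(A,D)\leq2^D\binom{A+D}D.
\end{equation}
Finally, $\prod_\alpha\binom{n_\alpha+2r-1}{n_\alpha}$ counts some of the monomials of degree $n$ in $2kr$ variables. So it is at most $\binom{n+2kr-1}n$. \qed

\section{Zeros and central values}

\subsection{Proof of Theorem \ref{thmA}}
Take the data (\ref{data}). With $\omega$ fixed, they define $\Theta_\chi$ for every character $\chi$ of $B^*$. For any function $\Phi$ of $\chi$, we have
\begin{equation}\label{omega}
\frac{q-1}{q^n-1}\sum_{\chi|_{\F_q^*}=\omega}\Phi(\chi)=\sum_{t\in\F_q^*}\omega(t)\,\frac1{q^n-1}\sum_\chi\overline{\chi(t)}\,\Phi(\chi).
\end{equation}
At most $n$ characters are missing from $\mathcal X_n$, and $|\Tr(\Theta_\chi,V)|\leq\dim V$ for them. So Theorem \ref{thmW} gives, for $V$ polynomial and homogeneous of degree $r\geq1$,
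\begin{equation}\label{EV}
|\mathbb E\,\Tr(\Theta_\chi,V)|\ll\binom{n+2r-1}n\dim V\cdot q^{1-n/2}
\end{equation}
with an absolute constant.

(i) The function $\Tr(\Theta^r)$ is the alternating sum of the characters attached to the hooks of size $r$. Let $1\leq r\leq2\sigma n$. By (\ref{hook}) and the inequality $\binom AD\leq(eA/D)^D$,
$$\binom{n+2r-1}nh(r,2n)\leq(5e\sigma)^n(4e\sigma)^{2n}\leq(12\sigma)^{3n}.$$
Hence
\begin{equation}\label{traces}
\Big|\mathbb E\sum_j\ee(r\theta_j)\Big|\ll(12\sigma)^{3n}q^{1-n/2}\qquad(1\leq|r|\leq2\sigma n).
\end{equation}
By Poisson summation, the quantity to be averaged is
$$\frac1{2n}\sum_{r\in\mathbb Z}\hat\phi\Big(\frac r{2n}\Big)\ee(-r\theta)\sum_j\ee(r\theta_j).$$
The term $r=0$ is $\int\phi$, and (\ref{traces}) bounds the others.

(ii) Expand the ratio in terms of characters of exterior and symmetric powers. Its part of degree $0$ is $1$. Its part of degree $r$ has the form $\sum_Vc_V\Tr(\Theta_\chi,V)$, and $\sum_V|c_V|\dim V$ is at most the coefficient of $z^r$ in
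$$M(z)=\prod_i(1+|u_i|z)^{2n}\prod_j(1-|v_j|z)^{-2n}.$$
Choose $z>1$ with $|v_j|z<1$ for all $j$. The binomial series for $(1-x)^{-2r}$ at $x=1-z^{-1/2}$ gives $\binom{n+2r-1}n\leq(1-z^{-1/2})^{-n}z^r$. Summing (\ref{EV}) over $r\geq1$, we bound the error by $O\big((1-z^{-1/2})^{-n}M(z)q^{1-n/2}\big)$. \qed

\subsection{Proof of Theorem \ref{thmC}}
As above, it suffices to prove
\begin{equation}\label{ek}
\Big|\frac1{q^n-1}\sum_\chi\sum_j\ee(r\vartheta_j(\chi))\Big|\leq(14\sigma)^{2n}q^{-(n-1)/2}\qquad(1\leq r\leq\sigma n).
\end{equation}
We repeat \ref{pfW} with $t=1$ and without the variables $y_{lj}$. Now $X$ is defined by $\prod_jx_{ij}=1$ and $\prod_ix_{ij}=a$. If $a^r\neq1$, then $X$ is empty and the average is zero. This covers the case $n\mid r$, because $a^n$ has the same order as $a$, and this order exceeds $r/n$. So assume $a^r=1$ and $(n,r)=1$.

View the $x_{ij}$ as the edges of a complete bipartite graph. The edges outside any spanning tree are coordinates on $X$, which is thus a torus of dimension $(n-1)(r-1)$. A nonzero $u\in U$ has zero row and column sums. So its maximum is positive, say equal to $1$. The matrix $(1-u_{ij})$ is then nonnegative, with row sums $r$ and column sums $n$. If a connected component of its support has $n'$ rows and $r'$ columns, then $n'r=r'n$, which forces $n'=n$ and $r'=r$. So the edges with $u_{ij}=1$ avoid a spanning tree, and $(*)$ holds.

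The critical points over $\mathbb C$ are given by $x_{ij}=\xi_i-\eta_j$, where the multipliers are unique once we require $\sum\eta_j=0$. Thus for $g=(w,v)$, the finite scheme $C^g$ is cut out in an affine space by $c(w)$ equations of degree $\leq r$ and $c(v)$ equations of degree $\leq n$. By Proposition \ref{equiv} and B\'ezout's inequality,
$$|\Tr((w,v),H)|\leq r^{c(w)}n^{c(v)}.$$

Formula (\ref{avg2}) holds with $s=0$ and with $\pm q^{-(n-1)/2}$ in place of $(-1)^nq^{-n/2}$. The matrices now have size $n$, so only the hooks $(r-j,1^j)$ with $j<n$ contribute to the trace of their $r$-th power. Hence the left-hand side of (\ref{ek}) is at most $q^{-(n-1)/2}$ times the total multiplicity in $H$ of the representations
$$S^{(n-i,1^i)}\boxtimes\big(\sgn^{n-1}\otimes S^{(r-j,1^j)}\big),\qquad 0\leq i<n,\quad0\leq j<\min(n,r).$$

Each of these occurs in a representation induced from a one-dimensional character of $\Sy_{n-i}\times\Sy_i\times\Sy_{r-j}\times\Sy_j$. By Frobenius reciprocity, its multiplicity is at most the average of $|\Tr(g,H)|$ over that subgroup. Since $\frac1{A!}\sum_{w\in\Sy_A}D^{c(w)}=\binom{A+D-1}A$, this average is at most
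$$\binom{r+n-i-1}{n-i}\binom{r+i-1}i\binom{n+r-j-1}{r-j}\binom{n+j-1}j.$$
The sum over $i$ and $j$ is at most
$$\binom{n+2r-1}n\binom{n+r}n\binom{2n-1}{n-1}\leq(3e\sigma)^n(2e\sigma)^n4^n\leq(14\sigma)^{2n}.$$
This proves (\ref{ek}). \qed

\subsection{Gauss sums}
It remains to prove Theorem \ref{thmB}. We follow Selberg's method, with the low-lying zeros controlled by the one-level density as in Radziwi\l\l--Soundararajan \cite{RS}. See \cite{DaL} for a conditional result of this type over function fields. The role of the primes is played by Frobenius orbits of characters, through the Gauss sums which also appear in Zelingher's work \cite{Z} on Bessel functions.

Let $B=\F_{q^n}$. For a character $\tau$ of $\F_{q^r}^*$, put
$$\gamma(\chi,\tau)=q^{-nr/2}\sum_{x\in B_r^*}\chi_r(x)\tau(\N(x))\psi_r(\Tr(x)).$$
We have $|\gamma(\chi,\tau)|\leq1$ and $\gamma(\chi,\tau^q)=\gamma(\chi,\tau)$. Call a character of $\F_{q^d}^*$ \emph{primitive} if its orbit under $\tau\mapsto\tau^q$ has $d$ elements, and let $\mathcal P_d$ be the set of such orbits. Then $\#\mathcal P_d=q^d/d+O(q^{d/2})$, and $\gamma(\chi,P)$ is defined for $P\in\mathcal P_d$.

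If $\chi$ is primitive and $d<n$, then $|\gamma(\chi,P)|=1$. Indeed, $\chi$ and the characters in $P$ have different orders. So the character in the sum is nontrivial on each field factor of $B_d$.

Now take the data (\ref{data}), and detect the equation in $\mathrm{EH}_r(\chi)$ by the characters $\tau$ of $\F_{q^r}^*$. Each $\tau$ comes through the norm from a primitive character of $\F_{q^d}^*$, for a unique $d\mid r$. By the Hasse--Davenport relation, we get
\begin{equation}\label{euler}
\sum_j\ee(r\theta_j)=\frac{q^{r/2}}{q^r-1}\sum_{d\mid r}\sum_{P\in\mathcal P_d}d\,c_r(P)\,\gamma(\chi,P)^{r/d}.
\end{equation}
Here $c_r(P)$ is a root of unity times the square of the normalized Gauss sum of $(\omega\circ\N_{\F_{q^r}/\F_q})^{-1}\tau^{-n}$. It does not depend on $\chi\in\mathcal X_n$. We have $|c_r(P)|\leq1$, and $|c_d(P)|=1$ for all but at most $n$ orbits $P\in\mathcal P_d$.

\begin{lemma}\label{indep}
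Fix $q$. Let $(P_\alpha)$ and $(P'_\beta)$ be finite lists of orbits whose sizes add up to $D<n$. Then
$$\mathbb E\prod_\alpha\gamma(\chi,P_\alpha)\prod_\beta\overline{\gamma(\chi,P'_\beta)}=\epsilon+O_q(nq^{-n/2}),$$
where $\epsilon=1$ if the two lists agree up to order, and $\epsilon=0$ otherwise.
\end{lemma}

\begin{proof}
There are $O(q^{n/2})$ imprimitive $\chi$. So at the cost of an error $O_q(q^{-n/2})$, we may cancel common terms and assume the lists are disjoint. If both are then empty, we are done.

Otherwise, by (\ref{omega}) it suffices to bound the average over all $\chi$, twisted by $\overline{\chi(t)}$. Expand the Gauss sums and sum over $\chi$. The result is $q^{-nD/2}$ times an exponential sum over the field $B$, on the locus $\N_{A/B}(x)=t\,\N_{A'/B}(x')$, for two \'etale $B$-algebras $A,A'$ of total degree $D$.

Over a splitting field, this is Katz's hypergeometric sum whose upper and lower characters are the elements of the $P_\alpha$ and of the $P'_\beta$. These are disjoint. By \cite[Theorem 8.4.2]{K2}, for every $t\neq0$ the cohomology is concentrated in degree $D-1$, has dimension $\leq D$, and has weights $\leq D-1$. So the twisted average is at most $Dq^{-n/2}$ in absolute value.
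\end{proof}

\begin{lemma}\label{short}
Let $K=\lfloor n/\log\log n\rfloor$ and
$$Y(\chi)=-\sum_{r\leq K}\Big(\frac1r-\frac1K\Big)\sum_j\cos(2\pi r\theta_j).$$
As $n\to\infty$, the distribution of $Y(\chi)/\sqrt{\frac12\log n}$ on $\mathcal X_n$ tends to the standard Gaussian.
\end{lemma}

\begin{proof}
Substitute (\ref{euler}) into $Y$. Let $Y^*$ be obtained by replacing the $\gamma(\chi,P)$ by independent random variables, uniform on the unit circle. For fixed $k$, the power $Y^k$ is a linear combination of the monomials of Lemma \ref{indep}, with $D\leq kK$. The sum of the absolute values of the coefficients is $O_k(q^{kK/2})$. Since $K=o(n)$, the $k$-th moments of $Y$ and $Y^*$ differ by $o(1)$.

We have $Y^*=\sum_PY_P$, where the $Y_P$ are independent, centred and uniformly bounded. For $P\in\mathcal P_d$ with $d\leq K$, the variance of $Y_P$ is
$$\tfrac12(1-d/K)^2\,|c_d(P)|^2q^{-d}+O(q^{-2d}).$$
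The orbits with $d\leq2\log_qn$ contribute $O(\log\log n)$ to the total variance. For larger $d$, those with $|c_d(P)|\neq1$ contribute $O(1)$. So $Y^*$ has variance $\frac12\log n+O(\log\log n)$. As the summands are bounded, each higher cumulant is $O(\log n)$. The normalized moments therefore tend to those of the Gaussian.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $\|\theta\|$ be the distance from $\theta$ to $\mathbb Z$. For $\theta\notin\mathbb Z$, the Fourier series of $\log|1-\ee(\theta)|$ can be written as
$$\log|1-\ee(\theta)|=-\sum_{r\leq K}\Big(\frac1r-\frac1K\Big)\cos(2\pi r\theta)+\frac1{2K}-R(\theta),\qquad R(\theta)=\frac12\sum_{r\in\mathbb Z}\frac{\ee(r\theta)}{\max(K,|r|)}.$$
Summing by parts twice gives $R(\theta)\ll(K\|\theta\|)^{-2}$. If $K\|\theta\|\leq1$, splitting the sum at $|r|=1/\|\theta\|$ gives $R(\theta)\ll1+\log(1/(K\|\theta\|))$. So
$$R(\theta)\ll W(K\|\theta\|),\qquad W(x)=\log(1+x^{-2}),$$
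and $W$ is decreasing and integrable on $(0,\infty)$. If $L(\chi,1)\neq0$, then
\begin{equation}\label{logL}
\log|L(\chi,1)|=Y(\chi)+\frac nK-\sum_jR(\theta_j).
\end{equation}

Fix $\sigma$ with $1\leq\sigma<q^{1/6}/12$, and let $Q=\lfloor2\sigma n\rfloor$. The Fej\'er kernel $\sum_{|r|<Q}(1-|r|/Q)\ee(r\theta)$ is nonnegative, and it is at least $4Q/\pi^2$ for $\|\theta\|\leq1/(2Q)$. By (\ref{traces}), every arc of $\mathbb R/\mathbb Z$ of length $1/Q$ therefore contains on average at most $\pi^2/(4\sigma)+o(1)$ of the $\theta_j$, uniformly in the arc.

Call $\chi$ bad if $\|\theta_j\|\leq1/(2Q)$ for some $j$. The proportion of bad $\chi$ is at most $\pi^2/(4\sigma)+o(1)$. Covering the rest of the circle by arcs of length $1/Q$, we find
$$\mathbb E\Big(\mathbf 1_{\chi\text{ not bad}}\sum_j|R(\theta_j)|\Big)\ll\frac1\sigma\sum_{i\geq1}W\Big(\frac{(i-\frac12)K}Q\Big)\ll\frac Q{\sigma K}\ll\log\log n.$$
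By (\ref{logL}) and Markov's inequality, we have $\big|\log|L(\chi,1)|-Y(\chi)\big|\leq(\log n)^{1/4}$ outside a set of proportion $\pi^2/(4\sigma)+o(1)$. By Lemma \ref{short}, the upper limit in the theorem is at most $\pi^2/(4\sigma)$. Let $\sigma\to q^{1/6}/12$, and note that $3\pi^2<30$. \qed

\medskip
The following problems are left open.

\begin{question}\label{qu}
(i) Pair correlation and the moments of $|L(\chi,1)|$ require the Weyl sums of representations of $\mathrm{GL}_m$ with trivial central character. These have main terms, and the corresponding toric sums do not satisfy $(*)$. Can the main terms be separated from an error of size $C^nq^{-cn}$?

(ii) What are the analogues of Theorem \ref{thmA} for $p\mid n$, and of Theorem \ref{thmC} for composite $n$?

(iii) Theorem \ref{thm} gives the exact dimensions of the spaces on which Frobenius acts. So unrestricted support over a single field $\F_q$ will require cancellation among the eigenvalues of $F_0$ on $H_\lambda$. Can such cancellation be proved?
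\end{question}

\end{document}
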